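# The Chern–Gauss–Bonnet theorem for degenerate sections: the optimal open condition in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibotaru proved that explicit pairs of characteristic forms are Lefschetz dual to the zero set of a transverse section in even rank, and of the tautological section in odd rank. We prove these dualities, as identities of currents and in every rank r, under a condition on finite jets that is much weaker than transversality. It suffices that the Taylor ideal of the section have height at least r−1 at each zero. We determine exactly the largest open set of smooth sections on which the Chern–Gauss–Bonnet identity holds, the Taylor series that force it to hold near a point, and the interior of the set of atomic sections of Harvey and Semmes.

## 1. Introduction

### Setting

Let $M$ be a compact oriented $n$-manifold, possibly with boundary, with an auxiliary Riemannian metric. Let $\pi:E\to M$ be an oriented Euclidean bundle of rank $r$ with a metric connection $\nabla$. Sections are $C^\infty$, and $\Gamma(E)$ has the $C^\infty$ topology. We assume $2\le r\le n$. (For $r=1$, the arguments of §2 apply to every section.)

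Let $\mathrm{Pf}$ be the Euler form, with $\mathrm{Pf}=0$ for odd $r$. The sphere bundle $SE$ carries an angular $(r-1)$-form $\psi$, recalled in §2, with fibre integral $1$ and $d\psi=-\pi^*\mathrm{Pf}$. Extend it radially. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Then
$$\Phi=\chi(|v|)\,\pi^*\mathrm{Pf}-d\chi(|v|)\wedge\psi$$
is a Thom form on $E$.

For a section $s$, put $\psi(s)=(s/|s|)^*\psi$, extended by zero over $s^{-1}(0)$. Let $\mathrm{Reg}(s)$ be the open set where $s$ is nonzero or transverse to zero. At boundary zeros we require $s|_{\partial M}$ to be transverse. On $\mathrm{Reg}(s)$ there is the classical current $[s^{-1}(0)]$, oriented with the normal directions first.

As in [Ci], the Lefschetz duality maps are
$$\mathscr L_I(a,b)(\eta)=\int_M a\wedge\eta+\int_{\partial M}b\wedge\eta,\qquad
\mathscr L_{II}(a)=\Big(\eta\mapsto\int_M\eta\wedge a,\ \ \zeta\mapsto\int_{\partial M}\zeta\wedge a\Big).$$
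Relative currents are pairs, with differential $(T,S)\mapsto(\iota_*S-\partial T,\partial S)$, where $\partial T(\eta)=T(d\eta)$.

### Previous results

For even $r$ and transverse $s$, Cibotaru [Ci, Theorem 1.2] proved that $[s^{-1}(0)]$ is Lefschetz dual to $\mathrm{Pf}$, and to $(\mathrm{Pf},\psi(s))$ if $s$ has no boundary zeros. His main result [Ci, Theorem 1.4] concerns odd $r$. It constructs a pair $(\omega,\gamma)$ on the disc bundle $(DE,SE)$, where $\gamma$ is a secondary transgression, and states that this pair is dual to the zero set of the tautological section. Other explicit Thom forms appear in [MQ, HL1, PV]. The later papers [CM, Mo] develop transgressions for singular metrics and polyhedral manifolds.

The strongest results I know for degenerate sections are due to Harvey, Lawson and Semmes. Write $s$ locally as a map $f$ to $\mathbb R^r$, and let $|\Lambda^pdf|$ be the norm of the vector of $p\times p$ minors of $df$, with $|\Lambda^0df|=1$.

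* A section not vanishing identically on a component is *atomic* if $|\Lambda^pdf|/|f|^p\in L^1_{\rm loc}$ for all $p<r$ [HS].
* The weaker condition of *geometric atomicity* [HL2] amounts, for a section, to finite volume of the graph of $s/|s|$ in $SE$. We then say that $s$ has *finite volume*.

These conditions yield a Chern–Gauss–Bonnet equation of currents [HL1, HL2], but they assume that the singular integrals converge. Beyond transversality, the known general criteria for convergence are the following.

**(HS)** If $|s|\ge c\,\mathrm{dist}(\cdot,s^{-1}(0))^N$ and $s^{-1}(0)$ has Minkowski codimension greater than $r-1$, then $s$ is atomic ([HS]; see also [HZ, §2]).

**(HL)** Real analytic sections have finite volume [HL2].

### New results

For $1\le q\le n$ define the open set
$$\mathcal U_q=\Gamma(E)\setminus\overline{\{s:\ s\text{ vanishes on some submanifold of }\operatorname{int}M\text{ of codimension }q-1\}}.$$
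The submanifold is nonempty but may be arbitrarily small.

This is a condition on jets. Let $\Sigma^q_m$ be the closure of the set of $m$-jets of smooth germs $(\mathbb R^n,0)\to\mathbb R^r$ that vanish on a submanifold of codimension $q-1$ through $0$. Put
$$\delta^q_m(s,x)=\mathrm{dist}\big(j^ms(x),\Sigma^q_m\big).$$
Changes of coordinates and frames act linearly on jets and preserve $\Sigma^q_m$. So $\delta_m^q$ is defined globally up to bounded factors. We show in §3 that $s\in\mathcal U_q$ exactly when some $\delta_m^q(s,\cdot)$ has no zeros.

For a closed set $Y\subset M$ put $D_Y=\min(1,\mathrm{dist}(\cdot,Y))$, with $D_\emptyset=1$. Call $s$ **admissible** if, for some $Y$, some $m,N\ge1$ and some $c>0$,
$$\delta^{r-1}_m(s,\cdot)\ge c\,D_Y^N,\qquad \int_M D_Y^{1-r}<\infty. \tag{1}$$
Every section in $\mathcal U_{r-1}$ is admissible, with $Y=\emptyset$. So is every section satisfying (HS), with $Y=s^{-1}(0)$.

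**Theorem A.** *An admissible section $s$ has finite volume. Suppose that $s|_{\partial M}$ is also admissible, as it is when it has no zeros. Then $\psi(s)$ is integrable on $M$ and on $\partial M$, and the following hold.*

(a) *The current $Z(s)=\lim_{t\to\infty}(ts)^*\Phi$ exists, is supported in $s^{-1}(0)$, and equals $[s^{-1}(0)]$ on $\mathrm{Reg}(s)$. For all $\eta\in\Omega^{n-r}(M)$,*
$$Z(s)(\eta)=\int_M\mathrm{Pf}\wedge\eta+\int_{\partial M}\psi(s)\wedge\eta+(-1)^r\int_M\psi(s)\wedge d\eta. \tag{2}$$

(b) *The pair $(Z(s),(-1)^rZ(s|_{\partial M}))$ is a relative cycle homologous to $\mathscr L_{II}(\mathrm{Pf})$. If $s$ has no boundary zeros, $Z(s)$ is a cycle homologous to $\mathscr L_I(\mathrm{Pf},\psi(s))$.*

(c) *Let $r$ be odd and $|s|=1$ on $\partial M$. With the smooth form $\Psi$ of §2,*
$$2\,\mathscr L_I(s^*\omega,s^*\gamma)(\eta)=Z(s)(\eta)+\int_M\big(\psi(s)-2s^*\Psi\big)\wedge d\eta. \tag{3}$$

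Transverse sections give [Ci, Theorem 1.2], and the tautological section over a disc bundle gives [Ci, Theorems 1.3 and 1.4]. The factor $2$ corrects the normalization of Theorem 1.4 in the arXiv version of [Ci]; see Lemma 1.

For the converse we use a very weak conclusion. Say that $s$ *has a zero current* on an open set $V\subset\operatorname{int}M$ if $[s^{-1}(0)]$ extends from $V\cap\mathrm{Reg}(s)$ to some current on $V$.

**Theorem B (optimality).**

(1) *$\mathcal U_{r-1}$ is the interior of the set of finite-volume sections. It is also the interior of the set of sections having a zero current on $\operatorname{int}M$.*

(2) *For $x_0\in\operatorname{int}M$, the following are equivalent:*

* (i) *for some $m,N$, we have $\delta_m^{r-1}(s,x)\ge \mathrm{dist}(x,x_0)^N$ near $x_0$;*
* (ii) *every section with the same Taylor series as $s$ at $x_0$ has finite volume near $x_0$, and so satisfies (2) there;*
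* (iii) *every such section has a zero current near $x_0$.*

**Theorem C (atomicity and integrality).**

(1) *If $\delta^r_m(s,\cdot)\ge cD_Y^N$ and $\int_M D_Y^{1-r}\log(2/D_Y)<\infty$, then $s$ is atomic.*

(2) *For $s\in\mathcal U_r$, the current $Z(s)$ on $\operatorname{int}M$ is an integer rectifiable cycle of finite mass. It depends weakly continuously on $s$.*

(3) *$\mathcal U_r$ is the interior of the set of atomic sections. Every section outside $\mathcal U_r$ is a limit of sections whose classical zero currents have infinite mass.*

Part (1) contains (HS). The next result makes the hypotheses easy to check. The *Taylor ideal* at a zero of $s$ is the ideal of $\mathbb R[[X_1,\dots,X_n]]$ generated by the Taylor series of its components.

**Proposition D.** *If the Taylor ideal has height at least $q$ at every zero, then $s\in\mathcal U_q$. For $q=1,2$ the converse holds.*

So the optimal open condition in rank 2 is that $s$ vanish to finite order everywhere. In rank 3 it is that the Taylor series of the components have no common nonunit factor. In any rank, if $r-1$ of the components generate an ideal of height $r-1$ at each zero, the last component may be an arbitrary smooth function.

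For example, $(x_1,\dots,x_{r-1},x_r^2+e^{-1/x_{r+1}^2})$ is atomic near $0\in\mathbb R^{r+1}$, although it satisfies neither (HS) nor (HL). Section 7 gives applications to elliptic equations with smooth coefficients.

We do not characterize all individual finite-volume sections, and (HL) is not a special case of Theorem A. Theorem B shows why no criterion on Taylor series can contain it: wherever an analytic section fails (i), a flat perturbation destroys its zero current.

## 2. From finite volume to duality

The passage from integrability to equations of currents is the method of Harvey and Lawson. Here we keep track of the boundary terms.

For even $r$, let $\psi=-\mathrm{TPf}(\pi^*\nabla,s^\tau)$ be Chern's form, where $s^\tau$ is the tautological section. It satisfies $d\psi=-\pi^*\mathrm{Pf}$ and restricts to the normalized round volume form on each fibre ([Ch]; [Ci, §§5–6]).

Let $r$ be odd. We follow [Ci, §7]. Over $S(\mathbb R\oplus E)$, let $\nabla^2=d\oplus\pi^*\nabla$. Obtain $\nabla^1$ by projecting $\nabla^2$ onto the tautological line and its orthogonal complement. Over the equator $SE$, let $\nabla^3$ make both $s^\tau$ and $e_0=(1,0)$ parallel, and be the projection of $\nabla^2$ on their orthogonal complement. With $\sigma(v)=(1-|v|^2,2v)/(1+|v|^2)$, Cibotaru's forms are
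$$\omega=-\sigma^*\mathrm{TPf}(\nabla^1,\nabla^2)=\sigma^*\psi_{\mathbb R\oplus E},\qquad \gamma=-\mathrm{TPf}(\nabla^1,\nabla^2,\nabla^3).$$
Each transgression is the integral of the Pfaffian over the affine simplex spanned by the connections. The form $\omega$ is closed and is defined on all of $E$.

**Lemma 1.** *We have $\gamma=0$. The form $\omega$ pulls back to zero on $SE$ and on the zero section. Its integral over a fibre of $DE$ is $1/2$.*

*Proof.* Over $SE$ we have $e_0\perp s^\tau$ and $\nabla^2e_0=0$. Hence $\nabla^1e_0=0$ and $\nabla^1=\nabla^3$. The triangle of connections therefore factors through a segment, so $\gamma=0$. Over $SE$, the section $e_0$ is parallel for the whole family joining $\nabla^1$ to $\nabla^2$, so $\omega$ pulls back to zero. Over the zero section $s^\tau=e_0$, so $\nabla^1=\nabla^2$. Finally, $\sigma$ maps each unit disc onto a hemisphere, preserving orientation. ∎

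Let $\mathcal R$ be the radial vector field on $E$ and $\mu_t(v)=tv$. For odd $r$ define
$$\Psi=\int_0^1\mu_t^*(\iota_{\mathcal R}\omega)\,\frac{dt}t,\qquad \psi=2\Psi|_{SE}.$$
The form $\Psi$ is smooth. The homotopy formula and Lemma 1 give $d\Psi=\omega$. Hence $d\psi=0$, and $\psi$ has fibre integral $1$.

**Lemma 2.** *If $s$ and $s|_{\partial M}$ have finite volume, then (a)–(c) of Theorem A hold. For test forms supported in an open subset of $\operatorname{int}M$, part (a) needs finite volume only over that subset.*

*Proof.* In an orthonormal frame put $u=f/|f|$. Finite volume means that $\sum_{p<r}|\Lambda^pdu|$ is integrable, since larger minors vanish. A constant multiple of this sum dominates $|\psi(s)|$.

Thus the smooth forms $\psi_t=(1-\chi(t|s|))\psi(s)$ converge to $\psi(s)$ in $L^1(M)$ and $L^1(\partial M)$. Since $(ts)^*\Phi=\mathrm{Pf}+d\psi_t$, Stokes' theorem gives the limit and (2). The support statement holds because $(ts)^*\Phi=0$ where $|s|>1/t$.

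Near a transverse zero choose coordinates $(x,y)$ with $f=x$. After the substitution $x\mapsto x/t$, the integral $\int(ts)^*\Phi\wedge\eta$ converges to
$$\int_{E|_{\{x=0\}}}\Phi\wedge\pi^*\eta=\int_{\{x=0\}}\eta.$$
This proves (a).

Put $T(\xi)=(-1)^{r-1}\int_M\psi(s)\wedge\xi$ and $S(\eta)=\int_{\partial M}\psi(s)\wedge\eta$. Apply (2) on $M$ and on $\partial M$, using $(-1)^r\mathrm{Pf}=\mathrm{Pf}$:
$$\big(Z(s),(-1)^rZ(s|_{\partial M})\big)-\mathscr L_{II}(\mathrm{Pf})=(\iota_*S-\partial T,\partial S).$$
Without boundary zeros, (2) also reads $Z(s)=\mathscr L_I(\mathrm{Pf},\psi(s))-\partial T$. This proves (b).

In case (c), Stokes' theorem for $\omega=d\Psi$ gives
$$2\int_Ms^*\omega\wedge\eta=\int_{\partial M}\psi(s)\wedge\eta-2\int_Ms^*\Psi\wedge d\eta.$$
Subtracting (2) gives (3). ∎

## 3. Jets

In coordinates we use the jet norm $\max_{|\beta|\le m}|\partial^\beta f|$. Then $\delta^q_m$ is $1$-Lipschitz in the jet, and
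$$|f|\le\delta^q_m\le\delta^q_{m+1},\qquad \delta^q_m\le\delta^p_m\quad(p\le q). \tag{4}$$
Adding a component to $f$ does not decrease $\delta_m^q$. These facts follow directly from the definition.

**Lemma 3.** *If $\delta^q_m(f,x_0)<\varepsilon$ and $0<\rho\le1$, there is $h\in C_c^\infty(B(x_0,\rho))$ with $\|h\|_{C^m}\le C_m\rho^{-m}\varepsilon$ such that $f+h$ vanishes on a submanifold of codimension $q-1$ through $x_0$.*

*Proof.* Choose a germ $g$ vanishing on such a submanifold, with $|j^m(g-f)(x_0)|<\varepsilon$. Write $g-f=P+R$, where $P$ is the Taylor polynomial of degree $m$. Fix a bump function $b$ supported in the unit ball and equal to $1$ near $0$. Put
$$h=b\Big(\frac{x-x_0}{\rho}\Big)P+b\Big(\frac{x-x_0}{\rho'}\Big)R.$$
The first term satisfies the bound. The second has $C^m$ norm $O(\rho')$ as $\rho'\to0$. Near $x_0$ we have $f+h=g$. ∎

**Lemma 4.** *The following are equivalent: $s\in\mathcal U_q$; for each $x$, some $\delta_m^q(s,x)$ is positive; for some $m$, $\inf_M\delta_m^q(s,\cdot)>0$.*

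*Proof.* The last two are equivalent by (4) and compactness. The last is an open condition and excludes vanishing on a submanifold of codimension $q-1$, so it implies the first.

Suppose $\delta_m^q(s,x)=0$ for all $m$. Fix a chart at $x$ and a small $\rho$. For each $m$, apply Lemma 3 at interior points $x_0\to x$. This gives arbitrarily $C^m$-small perturbations vanishing on such a submanifold. Hence $s\notin\mathcal U_q$. ∎

*Proof of Proposition D.* Put $d=n-q+1$. For a germ $f$ with Taylor ideal $I$, let
$$H_m(f)=\dim\mathbb R[[X]]/(I+\mathfrak m^{m+1}),$$
where $\mathfrak m$ is the maximal ideal. This is the corank of a matrix depending linearly on $j^mf$. So the inequality $H_m\ge\binom{m+d}{d}$ defines a closed set of jets. It holds when $f$ vanishes on a $d$-dimensional submanifold, and hence on all of $\Sigma^q_m$.

If $j^mf\in\Sigma_m^q$ for all $m$, the Hilbert–Samuel theorem therefore gives $\dim\mathbb R[[X]]/I\ge d$. That is, $I$ has height at most $q-1$. Now apply Lemma 4.

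Conversely, height $0$ means that all jets vanish. If the height is at most $1$, unique factorization gives a common factor $\hat g\in\mathfrak m$, so $\hat f=\hat g\hat h$. Let $g,h$ be the truncations to degree $m$. For small $\tau\ne0$, the map $(g+\tau X_1)h$ vanishes on a smooth hypersurface through $0$. Letting $\tau\to0$ gives $j^mf\in\Sigma^2_m$. ∎

## 4. Two estimates for smooth maps

In this section and in Proposition 7, the target dimension $r$ is arbitrary. Cubes are closed and parallel to the axes. Smooth maps on cubes are extended to a neighbourhood. Constants may depend on the dimensions, the stated parameters, and a bound for finitely many derivatives of the map, but not on the cube or on $\varepsilon,\delta,G$. Integrands involving $f/|f|$ are zero on $f^{-1}(0)$.

We use two standard facts about a semialgebraic family of sets $X_a\subset\mathbb R^n$.

**(S1)** The number of connected components of $X_a$ is bounded independently of $a$, and the components are path connected [BCR].

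**(S2)** (Yomdin–Gromov; see [BN].) If $X_a\subset[0,1]^n$ has dimension $d$, it is covered by at most $C$ images of $C^l$ maps $(0,1)^d\to X_a$ of $C^l$ norm at most $C$. Here $C$ depends only on $l$ and the family.

The first estimate says that sublevel sets have small projections. Approximating by Taylor polynomials on small cubes and then applying (S2) is Yomdin's method [Y].

**Lemma 5.** *Let $m\ge1$ and $\alpha=1/(4m(m+1))$. Let $f:[0,1]^n\to\mathbb R^r$ be smooth. Suppose $\delta_m^q(f,\cdot)\ge\delta$ on a subcube $Q$, where $0<\delta\le1$. Then, for every coordinate projection $\mathrm{pr}:\mathbb R^n\to\mathbb R^{n-q+1}$ and $0<\varepsilon\le1$,*
$$\big|\mathrm{pr}(Q\cap\{|f|\le\varepsilon\})\big|\le C\varepsilon^\alpha/\delta .$$

*Proof.* Put $d=n-q+1$ and $k=n/\alpha$, an integer. Divide $Q$ into at most $2^n\varepsilon^{-\alpha}$ cubes $Q_1$ of side at most $\varepsilon^{1/k}$. It suffices to bound the contribution of each by $C\varepsilon^{2\alpha}/\delta$.

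On $Q_1$, a Taylor polynomial $P$ of degree $k-1$ satisfies $|f-P|\le C_1\varepsilon$. The compact set
$$X=Q_1\cap\{|P|\le(1+C_1)\varepsilon\}$$
contains $Q_1\cap\{|f|\le\varepsilon\}$, and $|f|\le C\varepsilon$ on $X$.

Let $X'$ consist of the lexicographically least point in each nonempty fibre of $\mathrm{pr}|_X$. Then $\mathrm{pr}X'=\mathrm{pr}X$ and $\dim X'\le d$. By Tarski–Seidenberg, all these sets $X'$ belong to one semialgebraic family. If $\dim X'<d$, the projection is null. Otherwise apply (S2) with $l=m+1$. By the area formula, it suffices to prove for each resulting map $\phi$ that
$$J:=|\det d(\mathrm{pr}\circ\phi)|\le C\varepsilon^{2\alpha}/\delta. \tag{5}$$

The map $h=f\circ\phi$ satisfies $|h|\le C\varepsilon$ and $\|h\|_{C^{m+1}}\le C$. Each point of $(0,1)^d$ is a corner of a subcube of side $\frac13\varepsilon^{1/(m+1)}$. On that subcube the degree $m$ Taylor polynomial of $h$ is bounded by $C\varepsilon$. Equivalence of norms on polynomials gives
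$$|\partial^\beta h|\le C\varepsilon^{1-|\beta|/(m+1)}\le C\varepsilon^{1/(m+1)}\qquad(|\beta|\le m).$$

Fix a point where $J>0$, and let $x_0$ be its image under $\phi$. Write $x=(y,z)$ with $y=\mathrm{pr}\,x$. The map $w=\mathrm{pr}\circ\phi$ is locally invertible, and $\phi\circ w^{-1}(y)=(y,\tau(y))$. Put $H(y)=f(y,\tau(y))=h\circ w^{-1}(y)$.

By Cramer's rule and induction, a derivative of $H$ of order $1\le j\le m$ is a combination of derivatives of $h$ of order at most $j$, with bounded coefficients, divided by $(\det dw)^{2j-1}$. Since $J\le C$,
$$|j^mH(y_0)|\le C\varepsilon^{1/(m+1)}J^{-2m}.$$

Let $\tau_m$ be the degree $m$ Taylor polynomial of $\tau$ at $y_0$. The smooth germ $f(y,z)-f(y,\tau_m(y))$ vanishes on the graph of $\tau_m$, which has codimension $q-1$ and contains $x_0$. The subtracted term has the same $m$-jet as $H$. Therefore
$$\delta\le\delta^q_m(f,x_0)\le C\varepsilon^{1/(m+1)}J^{-2m}.$$
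So $J\le C\varepsilon^{2\alpha}\delta^{-1/(2m)}$, which implies (5). ∎

The second estimate treats all scales at once. This is what allows zero sets of codimension $r-1$.

**Lemma 6.** *Let $\kappa,\theta\in(0,1]$ and $G\ge1$. Let $R\subset\mathbb R^p$ be a cube of side $\rho\le1$, and $g:R\to\mathbb R^r$ smooth. Suppose that, for all $0<\varepsilon\le1$, every connected subset of $\{|g|\le\varepsilon\}$ has diameter at most $G\varepsilon^\kappa$. Then*
$$\int_R\big|\Lambda^pd(g/|g|)\big|\le C(1+\rho^pG^\theta).$$

*Proof.* Choose an integer $K$ with $K\kappa\ge1+p/\theta$. By subdivision, it suffices to prove the bound $C$ when
$$\operatorname{diam}R\le c_0G^{-\theta/p}.$$
Here $c_0<1/6$ is small enough for the two Taylor estimates below. It depends only on the dimensions, $K$ and a bound for $\|g\|_{C^{(p+1)K+1}}$.

*Step 1: separated sets have bounded size.* Call a finite set $A\subset R$ *separated* if $|g(b)|\le|a-b|^K$ for all distinct $a,b\in A$. We claim that $\#A\le C$.

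For $a\in R$, let $P_a$ be the degree $K$ Taylor polynomial of $g$ at $a$. For small $c_0$ we have $|g-P_a|\le|x-a|^K$ on $R$. By (S1), there is $L=L(p,r,K)$ such that
$$X_a=\{x\in R\setminus\{a\}:\ |P_a(x)|\le2|x-a|^K\}$$
has fewer than $L$ components.

Choose $\nu=\nu(p)$ so that every bounded set in $\mathbb R^p$ is a union of $\nu$ subsets of at most a quarter of its diameter. Suppose $\#A\ge2\nu^{L-1}$. By pigeonholing, there are sets $A=A_1\supset\dots\supset A_L$, each with at least two points, such that $\operatorname{diam}A_{i+1}\le\frac14\operatorname{diam}A_i$. Choose $a\in A_L$, and $b_i\in A_i$ with $|b_i-a|\ge\frac12\operatorname{diam}A_i$. Then
$$0<|b_{i+1}-a|\le\tfrac12|b_i-a|.$$

All $b_i$ lie in $X_a$, because $A$ is separated. So some $b_i,b_j$ with $i<j$ are joined by a path in $X_a$. Follow this path from $b_j$ until its distance from $a$ first equals $t=|b_i-a|$. The resulting arc has diameter at least $t/2$, and $|g|\le3t^K\le1$ on it. The hypothesis gives
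$$t/2\le G(3t^K)^\kappa\le3t\cdot Gt^{p/\theta}\le3c_0t.$$
This contradiction proves the claim.

*Step 2: boundedly many centres suffice.* Fix $\lambda>0$ and put $V_0=R\cap\{|g|\ge\lambda\}$. While the compact set $V_{j-1}$ is nonempty, let $a_j$ minimize $|g|$ on it, and put
$$V_j=\{x\in V_{j-1}:\ |g(x)|\le|x-a_j|^K\}.$$
For $i<j$ we have $0<|g(a_i)|\le|g(a_j)|\le|a_j-a_i|^K$. So the $a_j$ are distinct and form a separated set. By Step 1, the process stops after at most $C$ steps, independently of $\lambda$. Hence $V_0$ is covered by at most $C$ of the sets
$$W_a=\{x\in R:\ |g(x)|>|x-a|^K\}.$$

*Step 3: the integral over $W_a$ is bounded.* Let $P$ be the Taylor polynomial of $g$ at $a$ of degree $K'=(p+1)K$. Let $x\in W_a\setminus\{a\}$ and $t=|x-a|$. For small $c_0$,
$$|g-P|\le Ct^{K'+1}\le t^K/2,\qquad |dg-dP|\le Ct^{K'}.$$
On the segment from $g(x)$ to $P(x)$ we have $|v|\ge t^K/2$. There, the first and second derivatives of $v\mapsto v/|v|$ are bounded by $Ct^{-K}$ and $Ct^{-2K}$. Thus $d(g/|g|)$ and $d(P/|P|)$ have norms at most $Ct^{-K}$ and differ by at most $Ct^{K'-2K}$. Their $p\times p$ minors differ by at most
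$$Ct^{K'-2K-(p-1)K}=C.$$

Each $p\times p$ minor of $d(P/|P|)$ is the Jacobian of a map $\{P\ne0\}\to[-1,1]^p$. The fibres of all these maps form a semialgebraic family. A point with nonzero Jacobian is isolated in its fibre, so (S1) bounds the number of such points in each fibre. The area formula gives $\int|\Lambda^pd(P/|P|)|\le C$.

Hence the integral for $g$ over $W_a$ is at most $C$. By Step 2, the same holds over $V_0$. Let $\lambda\to0$. ∎

## 5. The main estimate

**Proposition 7.** *Let $1\le q\le n$, $m,N\ge1$ and $0<c\le1$, and let $\alpha$ be as in Lemma 5. Let $f:[0,1]^n\to\mathbb R^r$ be smooth. Suppose $\delta_m^q(f,\cdot)\ge c\rho^N$ on a subcube $Q$ of side $\rho$. Then, for $0\le p\le q$ and $0<\varepsilon\le1$,*
$$\int_Q|\Lambda^pd(f/|f|)|\le C\rho^{n-p}, \tag{6}$$
$$\int_{Q\cap\{|f|\le\varepsilon\}}|\Lambda^pdf|\le C\varepsilon^p\rho^{n-p}. \tag{7}$$
*For $p<q$ we also have*
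$$\int_{Q\cap\{|f|\le\varepsilon\}}|\Lambda^pdf|\le C\varepsilon^p\rho^{n-p}\big(\varepsilon^\alpha\rho^{-N-n}\big)^{1/2}. \tag{8}$$

*Proof.* For $p=0$, (6) and (7) are trivial. Estimate (8) follows by taking the geometric mean of $\rho^n$ and the bound of Lemma 5 with $q=1$, which applies by (4).

Let $p\ge1$. Choose $p$ of the coordinates, call them $x$, and call the others $y$. Write $Q=Q'\times Q''$ accordingly. It suffices to estimate the minors formed from $x$-derivatives.

Let $\ell(y,\varepsilon)$ be the sum of the measures of the projections of $\{x\in Q':|f(x,y)|\le\varepsilon\}$ to the $p$ coordinate axes. Every connected subset of this set has diameter at most $\ell(y,\varepsilon)$. By (4), Lemma 5 applies with $q$ replaced by $p$. Applying it to the projections $(x,y)\mapsto(x_i,y)$ and using Fubini gives
$$\int_{Q''}\ell(y,\varepsilon)\,dy\le C\varepsilon^\alpha\rho^{-N}.$$
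Put $\kappa=\alpha/2$ and
$$G(y)=1+\sum_{j\ge0}2^{(j+1)\kappa}\ell(y,2^{-j}).$$
The mean of $G$ over $Q''$ is at most $C\rho^{-N-n}$. Since $\ell$ is monotone in $\varepsilon$, we have $\ell(y,\varepsilon)\le G(y)\varepsilon^\kappa$ for all $0<\varepsilon\le1$.

Apply Lemma 6 with $\theta=1/(N+n)$. For almost every $y$,
$$I_f(y):=\int_{Q'}|\Lambda^pd_x(f/|f|)|\,dx\le C(1+\rho^pG(y)^\theta).$$
Since $2\theta\le1$, Jensen's inequality bounds the mean of $G^{2\theta}$ by $C\rho^{-2}$. As $p\ge1$, it follows that
$$\int_{Q''}I_f^2\le C\rho^{n-p}. \tag{9}$$
Cauchy–Schwarz gives (6).

Next consider $F=(f,\varepsilon)$, with values in $\mathbb R^{r+1}$. It satisfies the same hypotheses uniformly in $\varepsilon$, so (9) holds for $F$. Write $F/|F|=(U',U_{r+1})$. On $\{|f|\le\varepsilon\}$ we have $U_{r+1}\ge1/\sqrt2$ and $f=\varepsilon U'/U_{r+1}$. The chain rule gives
$$|\Lambda^pd_xf|\le C\varepsilon^p|\Lambda^pd_x(F/|F|)|$$
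there, which proves (7).

If $p<q$, apply Lemma 5 with $q$ replaced by $p+1$. The set of $y$ whose slice meets $\{|f|\le\varepsilon\}$ has measure at most $C\varepsilon^\alpha\rho^{-N}$. Cauchy–Schwarz on this set, with (9) for $F$, gives (8). ∎

*Proof of Theorem A.* Cover $M$ by finitely many coordinate cubes $[0,1]^n$ with orthonormal frames. In one of them, take the maximal dyadic subcubes $Q$ whose side $\rho_Q$ is at most $\inf_QD_Y$. They have disjoint interiors and cover the complement of $Y$. The set $Y$ is null by (1).

Since $D_Y$ is Lipschitz, maximality gives $\rho_Q\le D_Y\le C\rho_Q$ on $Q$. By (1), Proposition 7 applies with $q=r-1$. For $p\le r-1$ we get
$$\int|\Lambda^pd(f/|f|)|\le C\sum_Q\rho_Q^{\,n-r+1}\le C\int D_Y^{1-r}<\infty.$$
So $s$ has finite volume. The same argument applies on $\partial M$, and Lemma 2 finishes the proof. ∎

*Proof of Theorem C (1).* Use the same cubes, with $q=r$. For $p<r$, sum (7) and (8) over the sets $\{2^{-j-1}<|f|\le2^{-j}\}$:
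$$\int_Q\frac{|\Lambda^pdf|}{|f|^p}\le C\rho^{n-p}\Big(1+\sum_{j\ge0}\min\big\{1,(2^{-j\alpha}\rho^{-N-n})^{1/2}\big\}\Big)\le C\rho^{n-p}\log\frac2\rho .$$
The sum over $Q$ is at most $C\int D_Y^{1-r}\log(2/D_Y)$. The zero set is null by (8) with $p=0$. ∎

*Proof of Theorem C (2).* By Lemma 4, Proposition 7 applies with $q=r$ and $\rho=1$, with uniform constants on a neighbourhood of $s$ in $\Gamma(E)$. For $t\ge1$,
$$|(ts)^*\Phi|\le C\sum_{p\le r}t^p|\Lambda^pdf|\,\mathbf 1_{\{|f|\le1/t\}}.$$
So (7) bounds the mass of $Z$ uniformly on that neighbourhood.

Since $|\psi(s)|\le C\sum_{p<r}|\Lambda^pdf|/|f|^p$, summing (8) gives the uniform bound
$$\int_{\{|s|\le\varepsilon\}}|\psi(s)|\le C\varepsilon^{\alpha/2}.$$
If $s_j\to s$, then $\psi(s_j)\to\psi(s)$ uniformly on $\{|s|\ge\varepsilon\}$. On the complement, $|s_j|\le2\varepsilon$ for large $j$. Hence $\psi(s_j)\to\psi(s)$ in $L^1$, and (2) gives $Z(s_j)\to Z(s)$ on $\operatorname{int}M$.

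Choose the $s_j$ transverse. Then $Z(s)$ is a weak limit of integer rectifiable cycles of bounded mass. By the Federer–Fleming closure theorem [Fe, 4.2.16], it is such a cycle. ∎

## 6. Optimality

**Lemma 8.** *Let $s$ vanish on a submanifold of codimension $q-1$ through an interior point $x_0$. There are arbitrarily $C^\infty$-small perturbations of $s$, supported in any given neighbourhood of $x_0$, with the following properties.*

(a) *If $q=r-1$, the perturbed section has no zero current on any neighbourhood of $x_0$.*

(b) *If $q=r$, the perturbed section can be chosen not atomic. It can also be chosen with classical zero current of infinite mass.*

*Proof.* Choose coordinates $(x,z,w)\in\mathbb R^{q-1}\times\mathbb R^{r-q+1}\times\mathbb R^{n-r}$ centred at $x_0$ in which the submanifold is $\{x=0\}$. Write $s=(s',s'')\in\mathbb R^{q-1}\times\mathbb R^{r-q+1}$. After adding a small cut-off multiple of $(x,0)$, we may assume that $\partial_xs'$ is invertible at $0$. In a small box, $s'=0$ exactly when $x=0$, and $\det\partial_xs'$ has constant sign.

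Now add $\tau(0,h(z))$, cut off outside a smaller box, where $h$ is smooth and $\tau>0$ is arbitrarily small. In the smaller box the zeros are given by $x=0$, $h(z)=0$. They are transverse where $dh$ is invertible. Their orientation is determined by the sign of $\det dh$.

(a) Here $z\in\mathbb C$. Take
$$h(z)=\exp\big(-e^{1/|z|^2}\big)\,\sin\big(\pi e^{1/z}\big),\qquad h(0)=0.$$
Cauchy's estimates bound the $k$-th derivative of the second factor by $C_k|z|^{-k}\exp(\pi e^{2/|z|})$. Near $0$, the $k$-th derivatives of the first factor are $O(\exp(-\frac12e^{1/|z|^2}))$. So $h$ is smooth and flat at $0$.

Every other zero of $h$ is a simple zero of the holomorphic factor, so $\det dh>0$ there. These zeros include $1/\log j$ for all integers $j\ge2$. Thus the part of the box with $z\neq0$ is regular, and all its zero sheets have the same orientation.

Choose a nonnegative bump function $a(x,w)$ with small support and $\int a(0,w)\,dw=1$. Choose $0\le b\le1$ supported in the unit disc, with $b=1$ for $|z|\le1/2$. Fix a small $\rho$ and put
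$$\eta_t=a(x,w)\,b(z/\rho)\,\big(1-b(z/t)\big)\,dw_1\wedge\dots\wedge dw_{n-r}.$$
These forms are supported in the regular set and in a fixed compact set, and $\|\eta_t\|_{C^k}=O(t^{-k})$. Every $j$ with $t\le1/\log j\le\rho/2$ contributes $1$ to the integral over the zero set, up to the common sign. So the classical zero current takes a value of modulus at least $e^{1/t}-C$ on $\eta_t$. A current has finite order on a compact set, so no extension exists.

(b) Here $z\in\mathbb R$. With $h=0$ we have $|s|\le C|x|$. Hence $|\Lambda^{r-1}ds|/|s|^{r-1}\ge c|x|^{1-r}$, which is not integrable since $x\in\mathbb R^{r-1}$. With $h=e^{-1/z^2}\sin(1/z)$ there are infinitely many parallel transverse sheets, so the mass is infinite. ∎

In particular, not every smooth section is geometrically atomic, contrary to the claim of the preprint [MP].

*Proof of Theorems B (1) and C (3).* The set $\mathcal U_{r-1}$ is open. Its members have finite volume by Theorem A, and finite-volume sections have zero currents by Lemma 2. By the definition of $\mathcal U_{r-1}$ and Lemma 8(a), every other section is a limit of sections without a zero current. This proves B (1). In the same way, C (3) follows from C (1) with $Y=\emptyset$ and Lemma 8(b). ∎

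*Proof of Theorem B (2).* Take coordinates with $x_0=0$. Assume (i), and let $\tilde s-s$ be flat at $0$. Since $\delta_m^{r-1}$ is Lipschitz in the jet, $\delta_m^{r-1}(\tilde s,x)\ge c|x|^N$ near $0$. The function $|x|^{1-r}$ is locally integrable because $n\ge r$. The proof of Theorem A on a small cube, with $Y=\{0\}$, gives (ii). Lemma 2 shows that (ii) implies (iii).

Suppose (i) fails. For every $m$ there are then points $x\neq0$ arbitrarily near $0$ with $\delta_m^{r-1}(s,x)<|x|^{m+1}$. Choose such points $x_m$ with $|x_{m+1}|<|x_m|/2$. The balls $B_m=B(x_m,|x_m|/4)$ are disjoint.

Lemmas 3 and 8(a) give $h_m\in C_c^\infty(B_m)$ with $\|h_m\|_{C^m}\le C_m'|x_m|$ such that $s+h_m$ has no zero current on $B_m$. The constant $C'_m$ does not depend on $x_m$, so we may arrange that $C_m'|x_m|\le2^{-m}$.

Then $h=\sum h_m$ converges in $C^\infty$. It is flat at $0$, because each term vanishes near $0$. The section $s+h$ has no zero current on any neighbourhood of $0$, so (iii) fails. ∎

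## 7. Elliptic equations

**Corollary E.** *Let $M$ be a closed connected Riemannian manifold and $s\not\equiv0$. Then $s\in\mathcal U_{r-1}$, and so Theorem A applies, in each of the following cases.*

(a) *$r=2$ and $|\nabla^*\nabla s|\le C(|s|+|\nabla s|)$.*

(b) *$r=3$ and $Ls=0$, where $L$ is a first-order operator with smooth coefficients whose symbol satisfies $|\sigma_L(\xi)v|=|\xi||v|$.*

Case (a) includes all eigensections of the connection Laplacian on a Hermitian line bundle. Case (b) includes harmonic 1-forms and divergence-free curl eigenfields on 3-manifolds, and self-dual harmonic 2-forms on 4-manifolds. The metric need not be generic or analytic.

*Proof.* Aronszajn's theorem [Ar] says that a nonzero solution of the inequality in (a), in any rank, has no zero of infinite order. With Proposition D this proves (a). The theorem also applies in (b), because $L^*L$ has principal symbol $|\xi|^2\,\mathrm{Id}$.

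For (b) it remains to exclude a common factor of the Taylor series. The argument is related to Bär's work on nodal sets [Bä], and uses the Brelot–Choquet observation that nonconstant factors of harmonic polynomials change sign.

In normal coordinates at a zero, let $P\ne0$ be the lowest homogeneous Taylor term of $s$. It satisfies $L_0P=0$, where $L_0$ is the principal part of $L$ with frozen coefficients. Since $L_0^*L_0=-\Delta$, the components of $P$ are harmonic. A common factor of the Taylor series would give $P=gR$, with $g$ a nonconstant homogeneous scalar polynomial and $R$ homogeneous.

Choose $i$ with $P_i\ne0$. On the unit sphere, $P_i$ is orthogonal to all polynomials of lower degree. So $\int gR_i^2=\int P_iR_i=0$, and $g$ changes sign. Its zero set therefore separates $\mathbb R^n$, has dimension $n-1$, and contains a piece $W$ of a smooth hypersurface.

Since $P=0$ on $W$ and the symbol is injective, $L_0P=0$ forces all first derivatives of $P$ to vanish on $W$. These derivatives solve the same equation. By induction all derivatives of $P$ vanish on $W$, so $P=0$, a contradiction. ∎
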